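# Estimation with Many Weak Instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how small the bias of an instrumental variables estimator can be when instruments are many and weak, and what low bias costs in variance. We propose a jackknife of all orders whose finite-sample bias is given by an exact formula, for any design and any independent errors. The bias can be made exponentially small in the concentration parameter $\mu^2$, whatever the number of instruments $K$. Normality, known variances and sign restrictions are not needed. Under two moments the estimator has finite mean squared error, and under strong identification it is asymptotically equivalent to JIVE. We also find the bias–variance frontier over all estimators. If $\mu^2/\sqrt K\ge\lambda$ and the mean squared error may be as large as $V$, the smallest attainable bias is $\exp\{-\Theta(\lambda^2+\lambda^{1/2}(\log V)^{3/4})\}$.

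**Key words:** instrumental variables, weak identification, jackknife, finite-sample bias.

**JEL classification codes:** C13, C26, C36.

## 1 Introduction

Concern about many weak instruments began with bias. Bound et al. (1995) argued that the Two-Stage Least Squares (TSLS) estimates of Angrist and Krueger (1991) could be pulled far toward least squares. The Jackknife Instrumental Variable Estimator (JIVE) of Angrist et al. (1999) was designed to remove this pull, and it is now standard in judge designs. Yet JIVE has no mean even with normal errors (Davidson and MacKinnon, 2007). Its justification is asymptotic and requires $\mu^2/\sqrt K\to\infty$. Mikusheva and Sun (2022) show that no estimator is consistent when this ratio stays bounded, and they provide a test for that case. They leave open what point estimation can achieve there.

This paper addresses three questions: whether bias can be removed under weak identification, whether this can be done in finite samples without distributional assumptions, and how much variance it must cost.

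First, we construct an estimator whose bias is known exactly. JIVE deletes from two quadratic forms the terms in which an observation appears twice. We also expand the reciprocal of its denominator in a power series, and we delete such terms at every order. The expectation of the result does not depend on the error distribution. Its bias, relative to a benchmark value, is approximately $e^{-T\mu^2}$, where $T$ is a tuning parameter that can be held fixed as $K$ grows. So the bias can be made to vanish whenever $\mu^2\to\infty$, far below the threshold for consistency.

Second, we bound the mean squared error in finite samples, assuming only two moments. With $T$ of order $1/\sqrt K$ it is bounded at every strength of identification. Under strong identification the estimator loses nothing relative to JIVE.

Third, we prove a lower bound for all estimators and attain it up to constants in the exponent. The frontier depends on $\mu^2$ and $K$ through $\mu^2/\sqrt K$. It has the same order for Gaussian errors with known variance as for unknown heteroscedastic errors with two moments.

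The results have limits. They complement the threshold for consistency and do not move it. The constants in the frontier are not determined. We have a polynomial-time algorithm only when the instruments are group indicators, and we do not cover continuous controls.

**Relation to the Literature.** Hirano and Porter (2015) show that no unbiased estimator exists if the first stage is unrestricted. Andrews and Armstrong (2017) construct one when the first-stage signs are known. Its exact unbiasedness requires normal errors with known covariance, and its variance is infinite. With two instruments and normal errors, the relative bias of TSLS is exponentially small (see Skeels and Windmeijer, 2018), but this fails with more instruments. The estimator of Hausman et al. (2012) has moments and allows heteroscedasticity, but its guarantees are asymptotic and need strong identification. Recent work on many weak instruments has concentrated on tests (Lim et al., 2024; Yap, 2024; Crudu et al., 2026); Mikusheva and Sun (2024) give a survey. We know of no earlier finite-sample bias guarantee in this model that allows non-normal, heteroscedastic errors.

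Several of our tools are borrowed. Robins et al. (2008) and Kong and Valiant (2018) estimate series expansions of an inverse by U-statistics, and Moka et al. (2019) estimate a reciprocal mean by products of independent terms. Our basic object is a weighted matching polynomial (Heilmann and Lieb, 1972). Chebyshev polynomials are used to reduce bias by Wu and Yang (2019). The lower bound combines a change-of-measure inequality, as in Derumigny and Schmidt-Hieber (2023), with complex analysis, as in Polyanskiy and Wu (2019).

Section 2 describes the estimator for a judge design. Section 3 gives the lower bound. Section 4 defines the estimator in general and derives its bias and mean squared error. Section 5 attains the frontier, and Section 6 concludes. All proofs are in the Appendix.

## 2 Bias with Many Instruments: Empirical Practice

Suppose the instruments are indicators of $K$ judges. Judge $k$ hears $m_k$ cases and has first stage $\pi_k$, so the jackknife concentration parameter is $\mu^2=\sum_k(m_k-1)\pi_k^2$. Before seeing the data, the researcher picks a benchmark $\beta_0$, such as zero or a least squares estimate from another sample, and a number $T>0$. For a vector $x$ let

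$$
J(t;x)=\prod_{k=1}^K\ \sum_{r\ge0}\Big(-\frac{2t}{m_k}\Big)^r(2r-1)!!\;s_{2r}(x_{(k)}),
$$

where $s_{2r}(x_{(k)})$ is the elementary symmetric polynomial of degree $2r$ in the entries of $x$ that belong to judge $k$. The estimator is

$$
\widehat\beta(T)=\beta_0-\int_0^T\frac{1}{2t}\,\frac{\partial}{\partial\zeta}J\big(t;X+\zeta(Y-\beta_0X)\big)\Big|_{\zeta=0}\,dt .
$$

The integrand is a polynomial in $t$, and the calculation takes $O(N^2)$ arithmetic operations.

If $T\max_k\pi_k^2\le1/8$, Corollary 1 below shows that the bias lies between $0$ and $e^{-T\mu^2}$ times the benchmark's error $\beta_0-\beta$. Thus $T\mu^2\ge2.31$ guarantees a relative bias below 10%. This holds in every sample size and for any number of judges. If effects differ across judges, the expectation is a weighted average of $\beta_0$ and the judge-specific effects, with nonnegative weights.

The choice of $T$ matters for variance, and our variance bound grows like $e^{CT^2K}$. With $X$ scaled to have variance at most one, we therefore suggest $T$ of order $1/\sqrt K$ as the default. A larger $T$ is appropriate only when low bias is worth a large variance. For confidence sets under weak identification one should still invert a robust test.

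## 3 Limits to Bias Reduction with Many Instruments

We use the model of Mikusheva and Sun (2022):

$$
Y_i=\beta X_i+e_i,\qquad X_i=\Pi_i+v_i,\qquad i=1,\dots,N. \tag{1}
$$

The $N\times K$ matrix of instruments $Z$ is fixed and has rank $K$. The first stage $\Pi_i$ need not be linear in $Z_i$. Let $P=Z(Z'Z)^{-1}Z'$, let $A$ be $P$ with its diagonal set to zero, and put $\mu^2=\Pi'A\Pi$. We fix a benchmark $\beta_0$ and write $\Delta=\beta-\beta_0$.

There are no controls. Discrete controls can be removed by differencing disjoint pairs within cells, which keeps observations independent and halves their number.

**Assumption 1.** $K\to\infty$ as $N\to\infty$, and $P_{ii}\le\delta<1$ for all $i$.

**Assumption 2.** The pairs $(e_i,v_i)$ are independent with mean zero, $Var(e_i)\le1$ and $Var(v_i)\le1$. Also $|\Pi_i|\le1$, and $\mu^2\ge\kappa\,\Pi'\Pi$ for a fixed $\kappa\in(0,1-\delta]$.

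The bounds of one are a choice of units. The last condition holds for every linear first stage, since then $\mu^2=\sum_i(1-P_{ii})\Pi_i^2$. Throughout, $c$ and $C$ are positive constants that depend only on $\kappa$ and may change from line to line.

Let $\mathcal C_N(\lambda)$ be the set of data distributions that satisfy (1), Assumption 2, $|\Delta|\le1$ and $\mu^2\ge\lambda\sqrt K$. The smallest bias compatible with mean squared error $V$ is

$$
b_N(\lambda,V)=\inf\Big\{\sup_{\mathcal C_N(\lambda)}|\mathbb E\widehat\beta-\beta|\;:\;\sup_{\mathcal C_N(\lambda)}\mathbb E(\widehat\beta-\beta)^2\le V\Big\},
$$

where the infimum is over all estimators. The constant estimator $\beta_0$ has worst-case bias one. Define

$$
\Psi(\lambda,V)=\lambda^2+\lambda^{1/2}(\log V)^{3/4}.
$$

**Theorem 1.** *Let Assumption 1 hold. For all $\lambda>0$ and $V\ge3$,*

$$
\liminf_{N\to\infty}b_N(\lambda,V)\ge\exp\{-C\,\Psi(\lambda,V)\}.
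$$

The theorem applies to every sequence of designs. Its proof uses only a linear first stage and Gaussian reduced-form errors with known covariance. Under weak identification, then, no estimator has both vanishing bias and bounded mean squared error.

The idea is as follows. Average the expectation of an estimator over first stages of strength $z$. The result is an analytic function of $z$, and the variance limits its growth in the complex plane. At $z=0$ the data carry no information on $\beta$, so the relative bias equals one. An analytic function of limited growth cannot equal one at zero and be very small on a nearby interval.

## 4 All-Order Jackknife

Write $Q=X'AX$ and $e(\beta_0)=Y-\beta_0X$. If $Q>0$, then

$$
\widehat\beta_{JIVE}=\beta_0+\frac{e(\beta_0)'AX}{Q}=\beta_0+e(\beta_0)'AX\int_0^\infty e^{-tQ}dt .
$$

We stop the integral at a nonrandom $T$, expand the exponential, and delete every monomial in which some observation appears twice.

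To state this formally, call a collection of disjoint pairs from $\{1,\dots,N\}$ a matching. For $x\in\mathbb C^N$ define

$$
J(t;x)=\sum_{\mathfrak m}\ \prod_{\{i,j\}\in\mathfrak m}(-2tP_{ij}x_ix_j),
$$

where the sum runs over all matchings and the empty matching contributes one. Let $x^{(ij)}$ be $x$ with entries $i$ and $j$ set to zero. The estimator is

$$
\widehat\beta(T)=\beta_0+\sum_{i}\sum_{j\ne i}P_{ij}\,e_i(\beta_0)X_j\int_0^TJ(t;X^{(ij)})\,dt. \tag{2}
$$

For group indicators these are the formulas of Section 2.

Our main technical result says that $J(t;x)$ is close to $e^{-tx'Ax}$ for every projection matrix. It places no restriction on the sums $\sum_j|P_{ij}|$, which can be of order $\sqrt K$. Let

$$
D(x)=\|x\|_\infty^2\Big(\|Px\|^2+\sum_iP_{ii}|x_i|^2+\|x\|_\infty^2\Big).
$$

For complex vectors, the prime denotes transposition without conjugation.

**Lemma 1.** *There are universal constants $c,C$ such that, for all $x\in\mathbb C^N$ and $t\in\mathbb C$ with $|t|\,\|x\|_\infty^2\le c$,*

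$$
\big|J(t;x)e^{tx'Ax}\big|\le e^{C|t|^2D(x)},\qquad \big|J(t;x)e^{tx'Ax}-1\big|\le C|t|^2D(x)\,e^{C|t|^2D(x)} .
$$

### 4.1 Bias

**Theorem 2.** *Suppose the errors in (1) are independent across $i$ and have mean zero. Then for every design and every $T$,*

$$
\mathbb E\widehat\beta(T)-\beta=(\beta_0-\beta)\,J(T;\Pi).
$$

*If Assumption 2 holds and $0\le T\le c$, then*

$$
|J(T;\Pi)|\le e^{-T\mu^2/2}\qquad\text{and}\qquad|J(T;\Pi)-e^{-T\mu^2}|\le CT .
$$

With $T=c$ the relative bias is at most $e^{-c\mu^2/2}$, a bound that does not involve $K$. No sign restriction on the first stage is needed, because the quantity being inverted is $\mu^2$, which is nonnegative. There is no conflict with Hirano and Porter (2015), since the relative bias equals one at $\Pi=0$.

For group indicators the constants are explicit, and effects may be heterogeneous.

**Corollary 1.** *Let the instruments be indicators of $K$ groups of sizes $m_k$. Let $(Y_i,X_i)$ be independent, with $\mathbb EX_i=\pi_k$ and $\mathbb EY_i=\beta_k\pi_k$ in group $k$. If $0\le T\max_k\pi_k^2\le1/8$, then*

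$$
\mathbb E\widehat\beta(T)=w_0\beta_0+\sum_{k=1}^Kw_k\beta_k,
$$

*where the weights are nonnegative and sum to one, and $0<w_0\le e^{-T\mu^2}$.*

### 4.2 Mean squared error

Each observation enters each monomial of (2) at most once. So the variance of $\widehat\beta(T)$ depends on the errors only through their covariance matrices. Heavy tails and skewness have no effect on it, even in finite samples.

Write $\|\xi\|_2=(\mathbb E\xi^2)^{1/2}$ for a random variable $\xi$, and put $\omega^2=K+\mu^2$ and $Q_e=e'AX$.

**Theorem 3.** *Let Assumption 2 hold and let $T=\gamma/\sqrt K\le c$ with $\gamma\ge0$.*

*(a) At every strength of identification,*

$$
\|\widehat\beta(T)-\beta\|_2\le Ce^{C\gamma^2}\Big\{|\Delta|e^{-T\mu^2/2}+\min\Big(1,\frac{\omega}{\mu^2}\Big)\Big\}.
$$

*(b) If $\gamma\le c\mu^2/\sqrt K$, then $\|\widehat\beta(T)-\beta\|_2\le C(|\Delta|+\omega/\mu^2+\omega^2/\mu^4)$.*

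*(c) If $\gamma>0$ is fixed, $\Delta$ is bounded and $\mu^2/\sqrt K\to\infty$, then*

$$
\Big\|\widehat\beta(T)-\beta-\frac{Q_e}{\mu^2}\Big\|_2=o\Big(\frac{\omega}{\mu^2}\Big)\qquad\text{and}\qquad\widehat\beta(T)-\widehat\beta_{JIVE}=o_p\Big(\frac{\omega}{\mu^2}\Big).
$$

By (a), for fixed $\gamma>0$ the estimator is consistent in mean square when $\mu^2/\sqrt K\to\infty$. This is the condition that Mikusheva and Sun (2022) prove necessary for consistency. Its mean squared error stays bounded even when the instruments are irrelevant.

The quantity $\omega/\mu^2$ is the usual order of the JIVE standard error (Chao et al., 2012). When $Var(Q_e)$ is of exact order $\omega^2$, part (c) shows that the asymptotic variance of JIVE is, to first order, the actual mean squared error of $\widehat\beta(T)$.

## 5 The Bias–Variance Frontier

Taking $T=c\lambda/\sqrt K$ gives bias $e^{-c\lambda^2}$ with bounded mean squared error when $\lambda\ge1$. This accounts for the first term of $\Psi$. Raising $T$ further lowers the bias, but Theorems 2 and 3 then give an exponent of order only $\lambda(\log V)^{1/2}$. For large $V$ this is short of Theorem 1.

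We close the gap by extrapolating across several values of $T$. Let $\mathrm{Ch}_n$ be the Chebyshev polynomial of degree $n$, let $u_0=e^{-\lambda/\sqrt n}$, and define coefficients $p_j$ by

$$
p(u)=\frac{\mathrm{Ch}_n(2u/u_0-1)}{\mathrm{Ch}_n(2/u_0-1)}=\sum_{j=0}^np_ju^j .
$$

The extrapolated estimator is

$$
\widetilde\beta_n=\sum_{j=0}^np_j\,\widehat\beta\big(j/\sqrt{nK}\big). \tag{3}
$$

**Theorem 4.** *Let Assumption 1 hold. There is a constant $V_0$, depending only on $\kappa$, such that for all $\lambda>0$ and $V\ge V_0$,*

$$
e^{-C\Psi(\lambda,V)}\le\liminf_{N\to\infty}b_N(\lambda,V)\le\limsup_{N\to\infty}b_N(\lambda,V)\le2e^{-c\Psi(\lambda,V)} .
$$

*The upper bound is attained by (2) with $T=c\lambda/\sqrt K$ or by (3) with $n$ of order $\log V$.*

The theorem describes three situations.

- When $\lambda$ is large, a bias of $e^{-c\lambda^2}$ comes with bounded mean squared error.
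- When $\lambda$ is of order one, any bias $b>0$ is attainable. As $b\to0$, the required $\log V$ is of order $(\log(1/b))^{4/3}$.
- When $\lambda$ is small, even halving the bias of the benchmark requires $\log V$ of order $\lambda^{-2/3}$, and that order suffices.

## 6 Conclusion

With many instruments, low bias requires much less than consistency. A jackknife of all orders has an exact, distribution-free bias that can be made exponentially small in the concentration parameter. Suitably tuned, it has finite variance and agrees with JIVE under strong identification. Under weak identification every estimator must pay for low bias with variance, and extrapolating the all-order jackknife pays the smallest possible price up to constants in the exponent. Sharp constants, fast computation for general designs, continuous controls and numerical performance remain to be studied.

## References

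Andrews, I., and Armstrong, T.B. (2017). "Unbiased Instrumental Variables Estimation under Known First-Stage Sign." *Quantitative Economics* 8, 479–503.

Angrist, J.D., Imbens, G.W., and Krueger, A.B. (1999). "Jackknife Instrumental Variables Estimation." *Journal of Applied Econometrics* 14, 57–67.

Angrist, J.D., and Krueger, A.B. (1991). "Does Compulsory School Attendance Affect Schooling and Earnings?" *Quarterly Journal of Economics* 106, 979–1014.

Bound, J., Jaeger, D.A., and Baker, R.M. (1995). "Problems with Instrumental Variables Estimation when the Correlation between the Instruments and the Endogenous Explanatory Variable is Weak." *Journal of the American Statistical Association* 90, 443–450.

Chao, J.C., Swanson, N.R., Hausman, J.A., Newey, W.K., and Woutersen, T. (2012). "Asymptotic Distribution of JIVE in a Heteroskedastic IV Regression with Many Instruments." *Econometric Theory* 28, 42–86.

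Crudu, F., Mellace, G., and Sándor, Z. (2026). "Jackknife Instrumental Variable Inference." arXiv:2604.15437.

Davidson, R., and MacKinnon, J.G. (2007). "Moments of IV and JIVE Estimators." *Econometrics Journal* 10, 541–553.

Derumigny, A., and Schmidt-Hieber, J. (2023). "On Lower Bounds for the Bias-Variance Trade-off." *Annals of Statistics* 51, 1510–1533.

Hausman, J.A., Newey, W.K., Woutersen, T., Chao, J.C., and Swanson, N.R. (2012). "Instrumental Variable Estimation with Heteroskedasticity and Many Instruments." *Quantitative Economics* 3, 211–255.

Heilmann, O.J., and Lieb, E.H. (1972). "Theory of Monomer-Dimer Systems." *Communications in Mathematical Physics* 25, 190–232.

Hirano, K., and Porter, J.R. (2015). "Location Properties of Point Estimators in Linear Instrumental Variables and Related Models." *Econometric Reviews* 34, 720–733.

Kong, W., and Valiant, G. (2018). "Estimating Learnability in the Sublinear Data Regime." *Advances in Neural Information Processing Systems* 31.

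Lim, D., Wang, W., and Zhang, Y. (2024). "A Conditional Linear Combination Test with Many Weak Instruments." *Journal of Econometrics* 238.

Mikusheva, A., and Sun, L. (2022). "Inference with Many Weak Instruments." *Review of Economic Studies* 89, 2663–2686.

Mikusheva, A., and Sun, L. (2024). "Weak Identification with Many Instruments." *Econometrics Journal* 27, C1–C28.

Moka, S.B., Kroese, D.P., and Juneja, S. (2019). "Unbiased Estimation of the Reciprocal Mean for Non-negative Random Variables." *Proceedings of the Winter Simulation Conference*.

Pisier, G. (1986). "Probabilistic Methods in the Geometry of Banach Spaces." *Lecture Notes in Mathematics* 1206, 167–241.

Polyanskiy, Y., and Wu, Y. (2019). "Dualizing Le Cam's Method for Functional Estimation, with Applications to Estimating the Unseens." arXiv:1902.05616.

Ransford, T. (1995). *Potential Theory in the Complex Plane*. Cambridge University Press.

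Robins, J., Li, L., Tchetgen, E., and van der Vaart, A. (2008). "Higher Order Influence Functions and Minimax Estimation of Nonlinear Functionals." *IMS Collections* 2, 335–421.

Rudelson, M., and Vershynin, R. (2013). "Hanson–Wright Inequality and Sub-Gaussian Concentration." *Electronic Communications in Probability* 18, no. 82.

Skeels, C.L., and Windmeijer, F. (2018). "On the Stock–Yogo Tables." *Econometrics* 6, 44.

Wu, Y., and Yang, P. (2019). "Chebyshev Polynomials, Moment Matching, and Optimal Estimation of the Unseen." *Annals of Statistics* 47, 857–883.

Yap, L. (2024). "Inference with Many Weak Instruments and Heterogeneity." arXiv:2408.11193.

## 7 Appendix with Proofs

Let $U$ be an $N\times K$ matrix with $U'U=I_K$ and $UU'=P$. We use three published results.

**(F1)** (Pisier, 1986.) If $g\sim\mathcal N(0,I_K)$ and $f$ is continuously differentiable with a gradient of at most linear growth, then $\mathbb Ee^{f(g)-\mathbb Ef(g)}\le\mathbb E\exp\{\pi^2\|\nabla f(g)\|^2/8\}$.

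**(F2)** (Rudelson and Vershynin, 2013, proof of Theorem 1.1.) Let $\varepsilon$ have independent mean-zero entries bounded by 3. If $B$ has zero diagonal and operator norm at most one, then $\mathbb Ee^{a\varepsilon'B\varepsilon}\le e^{Ca^2\|B\|_F^2}$ for $|a|\le c$.

**(F3)** (Two-constants theorem; Ransford, 1995, Section 4.3.) Let $h$ be analytic near the disc $|z|\le R$. Suppose $|h|\le H$ on the disc and $|h|\le b$ on $[0,R]$. Then for $0<d<R$,

$$
|h(-d)|\le H^{\vartheta}b^{1-\vartheta},\qquad\vartheta=\tfrac4\pi\arctan\sqrt{d/R}.
$$

Here $\vartheta$ is the harmonic measure of the circle in the slit disc. It is computed by mapping the slit disc to a half-disc with $z\mapsto\sqrt z$.

**Proof of Theorem 1.** Put $z_0=2\lambda/\kappa$ and $R=\max\{4z_0,\sqrt{\log V}\}$. Take estimators with mean squared error at most $V$ and absolute bias at most $b=b(N)$ on $\mathcal C_N(\lambda)$.

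*Step 1: a family of priors.* Let $\Delta=\pm1$. Let $v_i$ and $\eta_i$ be independent $\mathcal N(0,1/2)$, and set $e_i=\eta_i-\Delta v_i$, so that $Var(e_i)=1$. For $z\ge0$ let $\Pi=U\theta$ with $\theta\sim\mathcal N(0,\tau I_K)$ and $\tau=z/\sqrt K$. Then

$$
e(\beta_0)=\pm\Pi+\eta,\qquad X=\Pi+v.
$$

Write $\mathbb E_{\pm,z}$ for expectation under this mixture. At $z=0$ the two signs give the same law of the data.

Let $z\in[z_0,z_0+R]$. We always have $\mu^2\ge\kappa\,\Pi'\Pi=\kappa\|\theta\|^2$. With probability tending to one, $\|\theta\|^2\ge K\tau/2$, and then $\mu^2\ge\lambda\sqrt K$. By Markov's inequality for the sixth moment,

$$
\mathbb P\{\max_i|\Pi_i|>1\}\le15\tau^3\sum_iP_{ii}^3\le15\tau^3K\to0 .
$$

So the prior probability of falling outside $\mathcal C_N(\lambda)$ is at most some positive $q_N\to0$, uniformly in such $z$.

*Step 2: truncation.* Let $\xi$ be $\widehat\beta-\beta_0$ truncated to $[-q_N^{-1/4},q_N^{-1/4}]$. On $\mathcal C_N(\lambda)$ we have $\mathbb E(\widehat\beta-\beta_0)^2\le4V$, so truncation changes the mean there by at most $4Vq_N^{1/4}$. Hence, uniformly in $z\in[z_0,z_0+R]$,

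$$
|\mathbb E_{\pm,z}\xi\mp1|\le b+o(1),\qquad\mathbb E_{\pm,z}\xi^2\le4V+o(1). \tag{4}
$$

*Step 3: analytic continuation.* Fix the sign. The vector $w=U'(X\pm e(\beta_0))$ has law $\mathcal N(0,(1+s)I_K)$ with $s=4z/\sqrt K$. The rest of the data is independent of $w$ and has a law free of $z$. Let $\phi_s$ be the density of $w$, and let $s_0=4z_0/\sqrt K$. Then

$$
\mathbb E_{\pm,z}\xi=\mathbb E_{\pm,z_0}\big[\xi\,\phi_s(w)/\phi_{s_0}(w)\big].
$$

For large $K$ the right side is analytic in $z$ near the disc $|z-z_0|\le R$. With $r=(s-s_0)/(1+s_0)$, a Gaussian integral gives

$$
\int\frac{|\phi_s|^2}{\phi_{s_0}}=(1-|r|^2)^{-K/2}\le e^{K|r|^2}\le e^{16R^2}.
$$

Define $h(z)=1-\tfrac12(\mathbb E_{+,z}\xi-\mathbb E_{-,z}\xi)$. By (4) and the Cauchy–Schwarz inequality, $|h|\le H=4\sqrt Ve^{8R^2}$ on the disc for large $K$. Also $|h|\le b+o(1)$ on $[z_0,z_0+R]$, and $h(0)=1$.

*Step 4: conclusion.* Apply (F3) with the origin moved to $z_0$ and $d=z_0$. This gives $b+o(1)\ge H^{-\vartheta/(1-\vartheta)}$. Since $R\ge4z_0$, we have $\vartheta\le0.6$ and $\vartheta/(1-\vartheta)\le3.2\sqrt{z_0/R}$. Since $R^2\ge\log V\ge1$, we have $\log H\le10R^2$. Therefore

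$$
\frac{\vartheta}{1-\vartheta}\log H\le32\sqrt{z_0}\,R^{3/2}\le32\big\{8z_0^2+\sqrt{z_0}(\log V)^{3/4}\big\}\le C\Psi(\lambda,V).\qquad\square
$$

**Proof of Lemma 1.** Let $g\sim\mathcal N(0,I_K)$ and $G=Ug$, so that $G$ has covariance $P$. Put $z=\sqrt{-2t}\,x$, using either square root. Wick's formula gives

$$
J(t;x)=\mathbb E\prod_i(1+z_iG_i).
$$

*Step 1: a shift of the Gaussian vector.* For a polynomial $F$ and $a\in\mathbb C^K$,

$$
\mathbb EF(g)=\mathbb E\big[F(g+a)e^{-a'g-a'a/2}\big].
$$

This is a change of variables for real $a$, and both sides are entire in $a$. Take $a=U'z$ and put $y_i=z_iG_i+d_i$ with $d_i=z_i(Pz)_i$. Since $\sum_iy_i=z'G+z'Pz$,

$$
J(t;x)=e^{z'Pz/2}\;\mathbb E\prod_i(1+y_i)e^{-y_i}. \tag{5}
$$

*Step 2: a smooth majorant.* For complex $y$ we have $\log|1+y|-\mathrm{Re}\,y\le|y|^2/2$. Let $\chi:\mathbb C\to[0,1]$ be smooth, equal to one for $|y|\le1/4$ and to zero for $|y|\ge1/2$. Define

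$$
\psi(y)=\chi(y)\big(\log|1+y|-\mathrm{Re}\,y\big)+(1-\chi(y))\,|y|^2/2 .
$$

Then $|(1+y)e^{-y}|\le e^{\psi(y)}$ for all $y$. As a function on $\mathbb R^2$, $\psi$ has bounded derivatives of orders two to four, and $\psi(y)=-\mathrm{Re}(y^2)/2+O(|y|^3)$ near zero. In particular $|\psi(y)|\le C|y|^2$ and $\|\nabla\psi(y)\|\le C|y|$. Put $f(g)=\sum_i\psi(y_i)$. By (5),

$$
|J(t;x)|\le e^{\mathrm{Re}(z'Pz)/2}\,\mathbb Ee^{f(g)} .
$$

*Step 3: the mean of $f$.* Expand $\psi(d_i+z_iG_i)$ in $G_i$ with a fourth-order remainder. The odd terms have mean zero. The second derivative at $G_i=0$ is $-\mathrm{Re}(z_i^2)+O(|d_i||z_i|^2)$. Hence

$$
\mathbb E\psi(y_i)\le-\tfrac12P_{ii}\,\mathrm{Re}(z_i^2)+C\big(|d_i|^2+|z_i|^4P_{ii}^2\big).
$$

Summing over $i$ gives $\mathbb Ef\le-\tfrac12\mathrm{Re}\sum_iP_{ii}z_i^2+CD(z)$.

*Step 4: the fluctuation of $f$.* We have $\nabla f=U'\ell$ for a vector $\ell$ with $|\ell_i|\le C|z_i||y_i|$. So

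$$
\|\nabla f\|^2\le C\|z\|_\infty^2\Big(\sum_i|z_i|^2G_i^2+\|z\|_\infty^2\|Pz\|^2\Big).
$$

If $B$ is positive semidefinite with operator norm at most $1/4$, then $\mathbb Ee^{g'Bg}\le e^{2\,\mathrm{tr}B}$. The form $\|z\|_\infty^2\sum_i|z_i|^2G_i^2$ has operator norm at most $\|z\|_\infty^4$ and trace $\|z\|_\infty^2\sum_iP_{ii}|z_i|^2$. Thus (F1) gives $\mathbb Ee^{f-\mathbb Ef}\le e^{CD(z)}$ whenever $\|z\|_\infty$ is below a small universal constant.

Now $z'Pz-\sum_iP_{ii}z_i^2=-2t\,x'Ax$ and $D(z)=4|t|^2D(x)$. Steps 2 to 4 therefore prove the first inequality, with constants that we call $c_1$ and $C_1$.

*Step 5: the second inequality.* We may assume $x\neq0$. The entire function $\mathcal R(t)=J(t;x)e^{tx'Ax}$ satisfies $\mathcal R(0)=1$ and $\mathcal R'(0)=0$. Put $u=C_1|t|^2D(x)$.

If $u\ge1$, then $|\mathcal R(t)-1|\le1+e^u\le2ue^u$.

If $u<1$, let $\rho=\min\{(C_1D(x))^{-1/2},\,c_1/\|x\|_\infty^2\}$, so that $\rho\ge|t|$. On the disc of radius $\rho$ we have $|\mathcal R-1|\le4$. The Schwarz lemma for a double zero gives $|\mathcal R(t)-1|\le4|t|^2/\rho^2$. This is at most $C|t|^2D(x)$, because $D(x)\ge\|x\|_\infty^4$. $\square$

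**Proof of Theorem 2.** Differentiating the definition of $J$ gives

$$
-\partial_tJ(t;x)=\sum_i\sum_{j\ne i}P_{ij}x_ix_jJ(t;x^{(ij)}),\qquad\partial_{x_i}J(t;x)=-2t\sum_{j\ne i}P_{ij}x_jJ(t;x^{(ij)}). \tag{6}
$$

Each monomial in (2) is a product of independent variables. Its expectation is obtained by replacing $X_j$ with $\Pi_j$ and $e_i(\beta_0)$ with $\Delta\Pi_i$. By the first identity in (6),

$$
\mathbb E\widehat\beta(T)=\beta_0-\Delta\int_0^T\partial_tJ(t;\Pi)\,dt=\beta_0+\Delta\{1-J(T;\Pi)\}.
$$

This is the bias formula.

Under Assumption 2, $D(\Pi)\le3\Pi'\Pi\le3\mu^2/\kappa$. For small $T$, Lemma 1 gives

$$
|J(T;\Pi)|\le e^{-T\mu^2+CT^2\mu^2}\le e^{-T\mu^2/2},\qquad|J(T;\Pi)-e^{-T\mu^2}|\le CT\cdot T\mu^2e^{-T\mu^2/2}\le CT.\qquad\square
$$

**Proof of Corollary 1.** Here $P_{ij}=1/m_k$ within group $k$ and $P_{ij}=0$ across groups. Fix $t\le T$ and put $a_k=2t\pi_k^2/m_k$. Let $f_{k,j}$ be the sum of $(-a_k)^{|\mathfrak m|}$ over the matchings $\mathfrak m$ of $j$ points. Then $J(t;\Pi)=\prod_kf_{k,m_k}$, and

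$$
f_{k,0}=f_{k,1}=1,\qquad f_{k,j}=f_{k,j-1}-(j-1)a_kf_{k,j-2}.
$$

For $j\le m_k$ we have $(j-1)a_k\le1/4$. Induction gives $1/2\le f_{k,j}/f_{k,j-1}\le1-(j-1)a_k$. Hence

$$
0<f_{k,m_k}\le\exp\{-t(m_k-1)\pi_k^2\},\qquad\text{so}\qquad0<J(t;\Pi)\le e^{-t\mu^2}.
$$

Taking expectations in (2) gives $\mathbb E\widehat\beta(T)=\beta_0+\sum_kw_k(\beta_k-\beta_0)$, where

$$
w_k=(m_k-1)\pi_k^2\int_0^Tf_{k,m_k-2}\prod_{l\ne k}f_{l,m_l}\,dt\ge0,
$$

and $w_k=0$ if $m_k=1$. By (6), $\sum_{k\ge1}w_k=1-J(T;\Pi)$. Take $w_0=J(T;\Pi)$. $\square$

**Proof of Theorem 3.** Since $e(\beta_0)=\Delta X+e$, the first identity in (6) gives

$$
\widehat\beta(T)-\beta=-\Delta J(T;X)+\int_0^TS(t)\,dt,\qquad S(t)=\sum_i\sum_{j\ne i}P_{ij}e_iX_jJ(t;X^{(ij)}). \tag{7}
$$

*Step 1: reduction to bounded errors.* The variables $J(t;X)$, $S(t)$, $Q$ and $Q_e$ are affine in each pair $(e_i,v_i)$. The second moment of any linear combination of them therefore depends on the errors only through $\Sigma_i=Var((e_i,v_i)')$. To bound such second moments, we may replace $(e_i,v_i)'$ by $\Sigma_i^{1/2}$ times a pair of independent random signs. In Steps 2 and 3 we assume this has been done, so that $|e_i|,|v_i|\le\sqrt2$.

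*Step 2: moment bounds.* The matrix $A$ has operator norm at most one, and $\|A\|_F^2\le K$. Put $\Xi=K+\Pi'\Pi+\|Pe\|^2+\|Pv\|^2$. We have

$$
Q-\mu^2=2\Pi'Av+v'Av,\qquad Q_e=\Pi'Ae+\tfrac14\{(e+v)'A(e+v)-(e-v)'A(e-v)\},
$$

and $\|Pv\|^2\le v'Av+2K$, with the same bound for $e$. Also $K+\Pi'\Pi\le C\omega^2$. By (F2), Hoeffding's lemma and Hölder's inequality, for $|a|\le c$,

$$
\mathbb Ee^{a(Q-\mu^2)}\le e^{Ca^2\omega^2},\qquad\mathbb Ee^{aQ_e}\le e^{Ca^2\omega^2},\qquad\mathbb Ee^{|a|\Xi}\le e^{C|a|\omega^2}. \tag{8}
$$

Taking $a=\pm c/\omega$ and $a=c/\omega^2$ shows that the $L^8$ norms of $Q-\mu^2$ and $Q_e$ are at most $C\omega$, and that of $\Xi$ is at most $C\omega^2$.

*Step 3: linearization.* For complex $|\zeta|\le1$, the vector $x=X+\zeta e$ has $\|x\|_\infty\le4$ and $D(x)\le C\Xi$. Write

$$
J(t;X+\zeta e)=e^{-t(X+\zeta e)'A(X+\zeta e)}\{1+r(\zeta)\}.
$$

For $0<t\le c$, Lemma 1 and Cauchy's estimate give $|r(0)|+|r'(0)|\le Ct^2\Xi e^{Ct^2\Xi}$. By the second identity in (6), the derivative of the left side at $\zeta=0$ is $-2tS(t)$. Hence

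$$
S(t)=e^{-tQ}\Big\{Q_e(1+r(0))-\frac{r'(0)}{2t}\Big\},
$$

and so

$$
|S(t)-e^{-t\mu^2}Q_e|\le e^{-t\mu^2+t|Q-\mu^2|}\Big\{t|Q-\mu^2||Q_e|+Ct\,\Xi\,(1+t|Q_e|)e^{Ct^2\Xi}\Big\}.
$$

Apply Hölder's inequality and (8). Use $1+t\omega\le2e^{t^2\omega^2}$, and $Ct^2\mu^2\le t\mu^2/2$ for small $t$. With $\rho(t)=\exp\{-t\mu^2/2+Ct^2K\}$ this gives

$$
\|S(t)-e^{-t\mu^2}Q_e\|_2\le Ct\omega^2\rho(t).
$$

In the same way, the first inequality of Lemma 1 gives $\|J(T;X)\|_2\le C\rho(T)$. Substituting in (7),

$$
\Big\|\widehat\beta(T)-\beta-Q_e\int_0^Te^{-t\mu^2}dt\Big\|_2\le C|\Delta|\rho(T)+C\omega^2\int_0^Tt\rho(t)\,dt. \tag{9}
$$

By Step 1, both (9) and the bounds $\|Q_e\|_2,\|Q-\mu^2\|_2\le C\omega$ hold for the original errors.

*Step 4: the three claims.* For $t\le T$ we have $\rho(t)\le e^{C\gamma^2}e^{-t\mu^2/2}$. Put $m=\omega\min(T,1/\mu^2)$. Then (9) gives

$$
\|\widehat\beta(T)-\beta\|_2\le Ce^{C\gamma^2}\big(|\Delta|e^{-T\mu^2/2}+m+m^2\big).
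$$

We have $m\le\omega/\mu^2$ and $m^2\le KT^2+T\le\gamma^2+1$. Absorbing powers of $1+\gamma^2$ into the exponential proves (a).

Under the condition in (b), $Ct^2K\le t\mu^2/4$ for $t\le T$. So $\rho(t)\le e^{-t\mu^2/4}$, and (b) follows from (9).

For (c), let $\lambda_N=\mu^2/\sqrt K\to\infty$. Then $\omega/\mu^2\to0$ and $\omega/\mu^2\ge1/\lambda_N$. The right side of (9) is

$$
O\big(e^{-\gamma\lambda_N/2}+\omega^2/\mu^4\big)=o(\omega/\mu^2).
$$

Also $\int_0^Te^{-t\mu^2}dt=(1-e^{-\gamma\lambda_N})/\mu^2$. This proves the first claim in (c). The second follows because $\widehat\beta_{JIVE}-\beta=Q_e/Q$ and $Q/\mu^2\to^p1$. $\square$

**Proof of Theorem 4.** The lower bound is Theorem 1. For the upper bound we analyze two estimators.

*The estimator (2).* Let $\lambda\ge1$ and $T=c\lambda/\sqrt K$, which tends to zero. On $\mathcal C_N(\lambda)$ we have $\omega^2/\mu^4\le2$. By Theorem 3(b), the mean squared error is bounded by a constant, which is at most $V_0$ if $V_0$ is large. By Theorem 2, the absolute bias is at most $e^{-c\lambda^2/2}$.

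*The estimator (3).* Since $p(1)=1$,

$$
\widetilde\beta_n-\beta=\sum_jp_j\{\widehat\beta(T_j)-\beta\},\qquad T_j=j/\sqrt{nK}.
$$

All roots of $p$ are positive, so its coefficients alternate in sign. Using $x^n\le\mathrm{Ch}_n(x)\le(2x)^n$ for $x\ge1$,

$$
\sum_j|p_j|=|p(-1)|=\frac{\mathrm{Ch}_n(2/u_0+1)}{\mathrm{Ch}_n(2/u_0-1)}\le(4+2u_0)^n\le6^n .
$$

Each $T_j$ equals $\gamma_j/\sqrt K$ with $\gamma_j^2\le n$. For large $K$, Theorem 3(a) therefore gives $\mathbb E(\widetilde\beta_n-\beta)^2\le e^{C_2n}$ on $\mathcal C_N(\lambda)$, for a constant $C_2$. Choose $n=\lfloor(\log V)/C_2\rfloor$. If $V_0\ge e^{C_2}$, then $n\ge1$ and $n\ge(\log V)/(2C_2)$.

By Theorem 2, uniformly on $\mathcal C_N(\lambda)$,

$$
\mathbb E\widetilde\beta_n-\beta=-\Delta\sum_jp_jJ(T_j;\Pi)=-\Delta\,p(u)+O\big(6^n\sqrt{n/K}\big),\qquad u=e^{-\mu^2/\sqrt{nK}}\in[0,u_0].
$$

On $[0,u_0]$ we have $|p|\le1/\mathrm{Ch}_n(2/u_0-1)$. Put $x=\lambda/\sqrt n$. Since $u_0^{-1/2}=e^{x/2}\ge\cosh\sqrt x$,

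$$
\mathrm{Ch}_n(2/u_0-1)=\mathrm{Ch}_{2n}(u_0^{-1/2})\ge\cosh(2n\sqrt x)\ge\tfrac12\exp\{2\lambda^{1/2}n^{3/4}\}.
$$

Hence $\limsup_Nb_N(\lambda,V)\le2\exp\{-c\lambda^{1/2}(\log V)^{3/4}\}$.

If $\lambda<1$, the second term of $\Psi$ is the larger one and this bound suffices. If $\lambda\ge1$, take the better of the two estimators. In both cases $\limsup_Nb_N(\lambda,V)\le2e^{-c\Psi(\lambda,V)}$. $\square$
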